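\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short construction of the heat kernel in variable order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of X.~Chen, Z.-Q.~Chen and
J.~Wang on the heat kernel of the operator with jump kernel
$\kappa(x,z)|z|^{-d-\A(x)}$, where $\A$ and $\kappa$ are H\"older continuous in
$x$. We use Levi's method, but cut the jumps of the frozen operator at a radius
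that is logarithmically small in time. The argument then rests on one integral
estimate, one convolution inequality and the maximum principle. It allows $\kappa$
to depend on $z$ without any restriction on the oscillation of $\A$, and it gives
matching upper and lower bounds at bounded distances. We also show that two
estimates in the original statement fail as $|x-y|\to\infty$, and we prove them in
corrected form.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

\subsection{Setting}
Write $\delta_f(x;z)=f(x+z)+f(x-z)-2f(x)$. We study the operator
\begin{equation}\label{L}
\LL f(x)=\frac12\int_{\R^d}\delta_f(x;z)J(x,z)\,dz,\qquad
J(x,z)=\frac{\kappa(x,z)}{|z|^{d+\A(x)}},
\end{equation}
with measurable coefficients satisfying, for some $\beta_0\in(0,1]$ and all $x,y,z$,
\begin{gather}
0<\A_1\le\A(x)\le\A_2<2,\qquad 0<\kappa_1\le\kappa(x,z)=\kappa(x,-z)\le\kappa_2,
\label{H1}\\
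|\A(x)-\A(y)|+|\kappa(x,z)-\kappa(y,z)|\le c_1\big(|x-y|^{\beta_0}\wedge1\big).
\label{H2}
\end{gather}
On $C_b^2$, \eqref{L} agrees with the usual compensated integral. For the solutions
constructed below, the integral converges absolutely. In the uniqueness statements a
principal value is enough.

\subsection{Background}
For constant $\A$, Z.-Q.~Chen and Zhang \cite{CZ} constructed and estimated the heat
kernel by Levi's method. The study of variable order goes back to Bass \cite{Ba},
who treated the martingale problem, and to Kolokoltsov \cite{Ko}, who treated the
heat kernel for smooth coefficients.

Under \eqref{H1}--\eqref{H2}, X.~Chen, Z.-Q.~Chen and Wang \cite{CCW} constructed a
classical fundamental solution with pointwise bounds and regularity estimates. Their
Theorem~1.1 assumes that $\kappa$ does not depend on $z$. Their Theorem~1.2 allows
such dependence if $\A_2/\A_1$ is close to $1$, and has weaker bounds. The proofs
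start from estimates in \cite{CZ}, go through a long case analysis, and use the
associated Markov process for the lower bound.

Several related works reach different conclusions. Jin \cite{Jin} proved uniqueness
for the martingale problem with no condition on $\A_2/\A_1$. Knopova, Kulik and
Schilling \cite{KKS} constructed transition densities for much more general
stable-like processes, with $L^1$ and uniform bounds on a remainder term. Minecki
and Szczypkowski \cite{MS} gave an abstract framework for the parametrix and applied
it to jump kernels with a fixed profile. These results do not contain the theorems of
\cite{CCW}, and we know of no other proof of those theorems.

\subsection{Main results}
For $t\in(0,1]$ put $r_t(x)=t^{1/\A(x)}$, $D_t(x,y)=r_t(x)\vee|x-y|$ and
\[
\rho_t(x,y)=j\big(x,D_t(x,y)\big),\qquad
j(x,u)=\begin{cases}u^{-d-\A(x)},&0<u\le1,\\ u^{-d-\A_1},&u>1.\end{cases}
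\]
Let $C_{b,u}$ be the space of bounded, uniformly continuous functions on $\R^d$.

\begin{theorem}\label{main}
Assume \eqref{H1} and \eqref{H2}. There is a jointly continuous function $p\ge0$ on
$(0,1]\times\R^d\times\R^d$ that satisfies
\begin{equation}\label{pde}
\partial_tp(t,x,y)=\LL p(t,\cdot,y)(x)
\end{equation}
at every point and has the properties below. We write
$P_tf(x)=\int p(t,x,y)f(y)\,dy$.
\begin{enumerate}
\item[(i)] {\bf (Upper and lower bounds)} For $0<u\le r_t(x)$,
\begin{equation}\label{bounds}
c\,u^{\A(x)}\inf_{|z-x|\le u}D_t(x,y)^{-d-\A(z)}\le p(t,x,y)\le C\,t\rho_t(x,y).
\end{equation}
In particular,
\begin{equation}\label{low}
p(t,x,y)\ge c\,\frac{t\wedge[\log(e+|x-y|)]^{-\A(x)/\beta_0}}
{(t^{1/\A(x)}+|x-y|)^{d+\A(x)}}.
\end{equation}

\item[(ii)] {\bf (H\"older regularity and gradient estimates)} If $\gamma>0$,
$\vartheta\in[0,1]$ and $\vartheta+\gamma\le\A(x)\wedge\A(x')$, then
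\begin{equation}\label{holder}
|p(t,x,y)-p(t,x',y)|\le C_\gamma|x-x'|^\vartheta
\sum_{v\in\{x,x'\}}t^{1-\vartheta/\A(v)}\rho_t(v,y).
\end{equation}
If $0\le\theta<\beta_0\wedge\A_1$, then $p(t,\cdot,y)$ is $C^1$ on the open set
$\{\A>1-\theta\}$. For $x$ in this set,
\begin{equation}\label{grad}
|\nabla p(t,\cdot,y)(x)|\le C_{x,\theta}\,
t^{1-(1-\theta)/\A(x)-\theta/\A_1}\rho_t(x,y),
\end{equation}
provided that $\theta=0$ or $x\notin\partial\{\A=\A_1\}$.

\item[(iii)] {\bf (Chapman--Kolmogorov equation)}
$\int p(t,x,z)p(s,z,y)\,dz=p(t+s,x,y)$ for $t+s\le1$.

\item[(iv)] {\bf (Conservativeness)} $P_t1=1$.

\item[(v)] {\bf (Strong continuity and generator)} For $f\in C_{b,u}$,
$\LL P_tf(x)$ exists and is continuous in $t\in(0,1]$, and
\begin{equation}\label{cauchy}
\partial_tP_tf(x)=\LL P_tf(x),\qquad \lim_{t\downarrow0}\|P_tf-f\|_\infty=0 .
\end{equation}
If moreover $\LL f$ exists and belongs to $C_{b,u}$, as it does for $f\in C_b^2$,
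then
\begin{equation}\label{gen}
\partial_tP_tf=P_t\LL f,\qquad
\lim_{t\downarrow0}\|t^{-1}(P_tf-f)-\LL f\|_\infty=0 .
\end{equation}

\item[(vi)] {\bf (Uniqueness)} $p$ is the only jointly continuous kernel such that,
for every $f\in C_c(\R^d)$, the function $(t,x)\mapsto P_tf(x)$ is bounded and
satisfies \eqref{cauchy}.
\end{enumerate}
\end{theorem}

The restrictions in \eqref{low} and \eqref{grad} cannot be dropped.

\begin{proposition}\label{counter}
Let $\kappa\equiv1$, $\A_1=1$ and $t\in(0,1]$.
\begin{enumerate}
\item[(1)] If $\A(x)=1+(|x|\wedge1)/10$, then
$\inf_{|y|>1}|y|^{d+\A(0)}p(t,0,y)=0$.
\item[(2)] If $d=1$ and $\A(x)=1+(x_+\wedge1)/10$, then
$\sup_{|y|>1}|y|^{1+\A_1}|\nabla p(t,\cdot,y)(0)|=\infty$.
\end{enumerate}
\end{proposition}

\begin{remark}\label{compare}
Theorem \ref{main} contains Theorems 1.1 and 1.2 of \cite{CCW} (arXiv version),
except for the parts identified as false in (2), (4) and (5) below. By Lemma
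\ref{geom}(1), their weight $\rho^{y,0}_\gamma(t,x-y)$ is comparable to
$t^\gamma\rho_t(x,y)$.
\begin{enumerate}
\item[(1)] All their upper bounds follow from \eqref{bounds}, without the extra
factors $t^{-\gamma}$ and $t^{1-\A_2/\A_1}$. For constant $\A$, take $\A_1=\A$.

\item[(2)] They state $p(t,x,y)\ge ct(t^{1/\A(x)}+|x-y|)^{-d-\A(x)}$ for all $x,y$.
By \eqref{low}, this holds when $|x-y|$ is bounded. By \eqref{bounds}, it holds for
all $y$ when $\A\le\A(x)$ on a ball around $x$, with $c$ depending on the radius. In
particular it holds for constant $\A$. In general it is false, by Proposition
\ref{counter}(1).

\item[(3)] In \eqref{holder} take $\vartheta=(\A(x)-\gamma)_+\wedge1$, and take
$|x-x'|$ so small that $\A(x')\ge\A(x)-\gamma/2$. Both powers of $t$ are then at
least $\gamma/(2\A_2)$. This gives their H\"older estimates.

\item[(4)] Their hypotheses for the gradient imply $\A(x)+(\beta_0\wedge\A_1)>1$.
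So there is a $\theta$ as in (ii), and we take $\theta=0$ if $\A(x)>1$. The exponent
in \eqref{grad} is at least $1-1/\A(x)-(\beta_0\wedge\A_2)(1/\A_1-1/\A_2)$, which
exceeds theirs. This gives their estimates unless $\A_1\le1$ and
$x\in\partial\{\A=\A_1\}$. At such points their bound can fail, by Proposition
\ref{counter}(2). There \eqref{grad} still holds with any slightly smaller number in
place of $\A_1$, since that number also satisfies \eqref{H1}.

\item[(5)] They state \eqref{gen} for $f\in C_{b,u}\cap C^2$, which should be read
as including bounded derivatives. Indeed, the uniform limit in \eqref{gen} forces
$\LL f\in C_{b,u}$, so the class in (v) is the largest possible. Their uniqueness
class is contained in ours; see Section \ref{s:max}.
\end{enumerate}
\end{remark}

\subsection{Idea of the proofs: Levi's method with a logarithmic cut-off}
Fix numbers $0<\theta<\beta<\beta_0\wedge\A_1$, so that $\beta<1$, and put
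\[
b=\beta/2,\qquad R_t=[\log(e/t)]^{-1/\beta}.
\]
Up to distance $R_t$, the scales $r_t(x)$ and $r_t(y)$ are comparable, so $\LL$
behaves like an operator of constant order. We freeze the coefficients at $y$ and
keep only the jumps shorter than $R_t$. The resulting kernel $p_0(t,x,y)$ decays
like $\exp(-|x-y|/R_t)$. The mismatch between the orders at $x$ and $y$ costs only
$\exp(C(|x-y|/R_t)^\beta)$, so this decay absorbs it. The discarded jumps have rate
$O(R_t^{-2})$, a power of a logarithm, and go into the error term. We set
\begin{equation}\label{levi}
q_0=(\LL-\partial_t)p_0,\qquad q=q_0+q_0\circledast q,\qquad p=p_0+p_0\circledast q,
\end{equation}
where $\LL$ acts on $x$ and
$(k\circledast k')(t,x,y)=\int_0^t\int k(t-s,x,z)k'(s,z,y)\,dz\,ds$.
Sections \ref{s:q0}, \ref{s:q} and \ref{s:p} estimate $q_0$, $q$ and $p$, and
Section \ref{s:ex} completes the proofs.

The overall scheme, including the use of a maximum principle for positivity and for
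(iii), (iv) and (vi), is that of \cite{CZ,CCW}. The idea of a time-dependent cut-off
in the frozen jump measure is taken from \cite{KKS}, where the radius is a power of
$t$. What we add is the logarithmic radius and the resulting Lemma \ref{key}. Lemma
\ref{geom}(3) is a 3P-type inequality like those in \cite{Ko,CZ}. Lemma \ref{frozen}
uses the standard splitting into small and large jumps. The proof of Lemma
\ref{maxp} is the Lyapunov function argument of \cite[Theorem 5.1]{KSV}. The lower
bound uses a bump function in the manner of Silvestre \cite{Si}; see \cite{GHH} for
analytic lower bounds in the symmetric case. No result from these papers is used.

\medskip\noindent{\bf Notation.}
Constants in $\ls$ and $\asymp$ depend only on $d$, $\beta$, $\theta$, the constants
in \eqref{H1}--\eqref{H2}, and the order of any derivative involved, unless stated
otherwise. Time derivatives at $t=1$ are one-sided. For an even function $m$, let
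$A_mf(w)=\frac12\int\delta_f(w;z)m(z)\,dz$. The operators with kernels $p_0$ and
$q_0$ are denoted by $P^0_t$ and $Q^0_t$.

\section{Estimates for $q_0(t,x,y)$}\label{s:q0}

\subsection{Preliminary estimates}
We have $r_t(x)\le t^{1/2}\ls R_t\le1$. The function $j(x,\cdot)$ is decreasing,
$j(x,u/2)\ls j(x,u)$, and $\int_{|z|>R_t}j(x,|z|)\,dz\ls R_t^{-2}$. Since
$|\A(x)-\A(y)|\le c_1|x-y|^\beta$ and $u^\beta\log(1/u)$ is bounded on $(0,1]$,
\begin{equation}\label{comp}
r_t(x)\asymp r_t(y)\ \text{ if }|x-y|\ls R_t,\qquad
j(x,u)\asymp j(y,u)\ \text{ if }|x-y|\ls u .
\end{equation}
The error $q_0$ will be bounded by
\[
h_t(x,y)=\big(1\wedge (D_t(x,y)/R_t)\big)^\beta\rho_t(x,y).
\]

\begin{lemma}\label{geom}
\begin{enumerate}
\item[(1)] Each of $D_t(x,y)$, $\rho_t(x,y)$ and $h_t(x,y)$ changes by at most a
bounded factor if $x$ and $y$ are exchanged, if $x$ is moved by $O(r_t(x))$ or by
$O(r_t(y))$, or if $t$ is replaced by a number in $[t/2,t]$.
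\item[(2)] For $0\le\mu\le\beta$,
\[
\int D_t(x,y)^\mu\rho_t(x,y)\,dy\ls\frac{r_t(x)^\mu}{t},\qquad
\int h_t(x,y)\,dy\ls\frac{r_t(x)^\beta\log(e/t)}{t}\ls t^{b-1}.
\]
\item[(3)] If $0<s<t$, $|k_1|\le M_1\rho_{t-s}(x,\cdot)$ and
$|k_2|\le M_2\rho_s(\cdot,y)$, then
\[
\int|k_1k_2|\,dz\ls\rho_t(x,y)\big(M_2\|k_1\|_{L^1}+M_1\|k_2\|_{L^1}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $|x-y|\le t^{1/2}$, then $r_t(x)\asymp r_t(y)$. Otherwise
$D_t(x,y)=D_t(y,x)=|x-y|$. So $D_t$ is symmetric up to constants, and by
\eqref{comp} so are $\rho_t$ and $h_t$. A move by $O(r_t(x))$ is covered by
\eqref{comp}. A move by $O(r_t(y))$ is clearly harmless once $x$ and $y$ have been
exchanged. The claim about $t$ is immediate.

(2) Integrate in polar coordinates and use $\beta<\A_1$. For the second bound, use
$h_t\le R_t^{-\beta}D_t^\beta\rho_t$ and $\A_2<2$.

(3) For every $z$ we have $D_{t-s}(x,z)\gtrsim D_t(x,y)$ or
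$D_s(y,z)\gtrsim D_t(y,x)$. If $|x-y|\ge r_t(x)$, this holds because
$|x-z|\vee|y-z|\ge|x-y|/2$. Otherwise it holds because $s\vee(t-s)\ge t/2$ and
$r_t(x)\asymp r_t(y)$. By (1), at each $z$ either $|k_1(z)|\ls M_1\rho_t(x,y)$ or
$|k_2(z)|\ls M_2\rho_t(x,y)$.
\end{proof}

Let $K(x)=1+\sup|x-x'|^{-\beta}\,|u^{\A_1-\A(x)}-u^{\A_1-\A(x')}|$, with the
supremum taken over $x'\ne x$ and $u\ge1$. By \eqref{H2},
\begin{equation}\label{diffJ}
|J(x,z)-J(x',z)|\ls|x-x'|^\beta
\begin{cases}\log(e/|z|)\,|z|^{-d-(\A(x)\vee\A(x'))},&|z|\le1,\\
K(x)|z|^{-d-\A_1},&|z|>1.\end{cases}
\end{equation}
For $u\ge1$ and $0\le a<a'$, convexity of $a\mapsto u^{-a}$ gives
$u^{-a}-u^{-a'}\le(a'-a)/a'$. Hence $K(x)\le1+c_1/(\A(x)-\A_1)$. Also,
$K(x)\le1+r^{-\beta}$ if $\A$ is constant on $B(x,r)$. Therefore $K$ is finite
outside $\partial\{\A=\A_1\}$.

By \emph{lowering $\A_1$} we mean replacing $\A_1$ by a number in $(\beta,\A_1)$.
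This enlarges the weights and makes $K$ bounded. It does not change the kernels
$p_0$, $q_0$, $q$ and $p$.

\subsection{The frozen kernels}
Consider the convex set of pairs $\omega=(a,k)$, where $a\in[\A_1,\A_2]$ and $k$ is
an even measurable function with values in $[\kappa_1,\kappa_2]$. Let $g_t^\omega$
be the probability density with Fourier transform
\[
\exp\Big(-\int(1-\cos\langle\xi,z\rangle)\,\nu_t^\omega(z)\,dz\Big),\qquad
\nu_t^\omega(z)=\frac{k(z)}{|z|^{d+a}}\int_0^t\I_{\{|z|\le R_s\}}\,ds .
\]
Write $g_t^y$ for the density with $\omega=(\A(y),\kappa(y,\cdot))$, and define
$p_0(t,x,y)=g_t^y(x-y)$. Fourier inversion shows that $\nabla^ng_t^y(w)$ is
continuous in $(t,y,w)$, and that $\partial_tg_t^y=A_mg_t^y$ with
$m(z)=J(y,z)\I_{\{|z|\le R_t\}}$. Thus
\begin{equation}\label{q0}
q_0(t,x,y)=A_{m_x}g_t^y(x-y),\qquad m_x(z)=J(x,z)-J(y,z)\I_{\{|z|\le R_t\}}.
\end{equation}
This function is continuous by dominated convergence.

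\begin{lemma}\label{frozen}
Let $H_t^a(w)=t\,(t^{1/a}\vee|w|)^{-d-a}e^{-|w|/R_t}$. Then $\int H_t^a\ls1$,
$H_t^a*H_t^a\ls H_t^a$, and $|\nabla^ng_t^\omega|\ls t^{-n/a}H_t^a$ for each
$n\ge0$.
\end{lemma}

\begin{proof}
Rescale space by $t^{1/a}$, and note that $\lambda=t^{1/a}/R_t$ is at most a
constant $\lambda_0$. Then $H_t^a$ becomes
$W(w)=(1\vee|w|)^{-d-a}e^{-\lambda|w|}$. This function is integrable, and
$W*W\ls W$ because $|z|\vee|w-z|\ge|w|/2$. The rescaled L\'evy density $\nu$
satisfies
\[
c|z|^{-d-a}\I_{\{|z|\le c\}}\le\nu(z)\le\kappa_2|z|^{-d-a}\I_{\{|z|\le1/\lambda\}},
\]
where the lower bound comes from the times $s\ge t/2$.

Let $\psi(\zeta)=\int_{|z|\le1}(1-\cos\langle\zeta,z\rangle)\nu(z)\,dz$, an entire
function, and let $G$ have Fourier transform $e^{-\psi}$. For real $\xi,\eta$ with
$|\eta|\le\lambda_0+1$,
\[
\operatorname{Re}\psi(\xi+i\eta)\ge
\psi(\xi)-\int_{|z|\le1}(\cosh\langle\eta,z\rangle-1)\nu(z)\,dz\ge c|\xi|^{\A_1}-C .
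\]
Shifting the contour in the inversion formula gives
$|\nabla^nG(w)|\ls e^{-(\lambda_0+1)|w|}\ls W(w)$. The rescaled density equals
$e^{-\int\nu_1}\sum_{l\ge0}G*\nu_1^{*l}/l!$, where
$\nu_1=\nu\I_{\{|z|>1\}}\ls W$. Its derivatives of order $n$ are therefore bounded
by $\sum_lC^{l+1}W/l!\ls W$.
\end{proof}

Given $t,x,y$, write $w=x-y$, $R=R_t$, $D=D_t(x,y)$ and $E=\exp((D/R)^\beta)$. Call
$a\in[\A_1,\A_2]$ \emph{close} if $|a-\A(y)|\ls D^\beta$. Every number between
$\A(x)$ and $\A(y)$ is close. If $a$ and $a'$ are close, then $t^{-|a-a'|}\le E^C$.

For close $a$ we have $(t^{1/a}\vee|w|)^{-d-a}\le E^C\rho_t(x,y)$. Indeed, the left
side is at most $t^{-1-d/a}$, which suffices for $|w|\le r_t(x)$. It is also at most
$|w|^{-d-a}$, which suffices for $r_t(x)<|w|\le1$ and for $|w|>1$. Since $\beta<1$
and $D\ls R+|w|$, the factor $e^{-|w|/(2R)}$ absorbs every power of $E$. So for
close $a$ and each fixed $N$,
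\begin{equation}\label{absorb}
E^NH_t^a(w)\le E^NH_t^a(w/2)\ls t\rho_t(x,y).
\end{equation}
The following lemma is the main estimate of the paper.

\begin{lemma}\label{key}
Let $a$ and $a'$ be close. Suppose that $|\nabla^nG|\ls t^{-n/a}H_t^a$ for $n=0,2$,
and that
\begin{equation}\label{adm}
|m(z)|\ls\begin{cases}D^\beta\log(e/|z|)\,|z|^{-d-a'},&|z|\le R,\\
j(x,|z|),&|z|>R.\end{cases}
\end{equation}
Then $\int|\delta_G(x-y;z)\,m(z)|\,dz\ls h_t(x,y)$.
\end{lemma}

\begin{proof}
Put $r=t^{1/a}$ and $H=H_t^a$. For $|z|\le r$ we have
$|\delta_G(w;z)|\ls|z|^2r^{-2}H(w)$. For all $z$ we have
$|\delta_G(w;z)|\ls H(w+z)+H(w-z)+H(w)$.

\emph{Jumps with $|z|\le R$.} We have $\log(e/r)\ls R^{-\beta}$ and
$r^{-a'}\le E^C/t$. For $r<|z|\le R$ we also have $|z|^{-d-a'}\ls E^CH(z)/t$. By
Lemma \ref{frozen} and \eqref{absorb}, these jumps contribute at most a constant
times
\[
(D/R)^\beta E^Ct^{-1}\big(H(w)+H*H(w)\big)\ls(D/R)^\beta E^{-1}\rho_t(x,y)
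\le h_t(x,y).
\]

\emph{Jumps with $|z|>R$.} The term $H(w)$, together with the terms $H(w\pm z)$ for
$|z|\le|w|/2$, contributes $\ls R^{-2}H(w/2)\ls tR^{-2}\rho_t(x,y)$. This is
$\ls h_t(x,y)$, because $\beta<\A_1$ gives $tR^{-2}\ls(r_t(x)/R)^\beta\ls1$. Since
$\int H\ls1$, the terms $H(w\pm z)$ for $|z|>|w|/2$ contribute
\[
\ls j(x,R\vee|w|)\ls j(x,R\vee D)\le h_t(x,y).\qedhere
\]
\end{proof}

\subsection{Upper bounds and continuity of $q_0(t,x,y)$}

\begin{proposition}
For $n=0,1,2$,
\begin{gather}
|\nabla^ng_t^y(x-y)|\ls r_t(x)^{-n}\,t\rho_t(x,y),\qquad
|\nabla^n(g_t^y-g_t^x)(x-y)|\ls r_t(x)^{-n}\,th_t(x,y),\label{p0}\\
|q_0(t,x,y)|\ls h_t(x,y),\qquad
|\partial_tp_0(t,x,y)|+\int|\delta_{g_t^y}(x-y;z)|J(x,z)\,dz
\ls R_t^{-\beta}\rho_t(x,y),\label{q0b}\\
|q_0(t,x',y)-q_0(t,x,y)|\ls K(x)\,\frac{|x-x'|^\theta}{r_t(y)^\theta}
\big(h_t(x,y)+h_t(x',y)\big).\label{q0h}
\end{gather}
\end{proposition}

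\begin{proof}
Lemma \ref{frozen} and \eqref{absorb} give the first bound in \eqref{p0}, for
$g_t^x$ as well as for $g_t^y$. This implies the second bound when $|x-y|>R$, since
then $h_t=\rho_t$. For $|x-y|\le R$, let $\omega_\lambda=(a_\lambda,k_\lambda)$,
$\lambda\in[0,1]$, be the segment joining the coefficients at $x$ and at $y$. By
Fourier inversion,
\[
\partial_\lambda g_t^{\omega_\lambda}=t\,A_mg_t^{\omega_\lambda},\qquad
m=t^{-1}\partial_\lambda\nu_t^{\omega_\lambda}.
\]
This $m$ vanishes for $|z|>R$ and satisfies \eqref{adm} with $a'=a_\lambda$. Apply
Lemma \ref{key} to the components of $t^{n/a_\lambda}\nabla^ng_t^{\omega_\lambda}$,
note that $t^{1/a_\lambda}\asymp r_t(x)$, and integrate in $\lambda$.

The function $m_x$ in \eqref{q0} satisfies \eqref{adm} by \eqref{diffJ}. So does
$D^\beta J(y,z)\I_{\{|z|\le R\}}$. Lemma \ref{key} with $G=g_t^y$, together with
$D^{-\beta}h_t\le R^{-\beta}\rho_t$, gives \eqref{q0b}.

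If $|x-x'|>r_t(y)$, then \eqref{q0h} follows from \eqref{q0b}. Otherwise write
\[
q_0(t,x',y)-q_0(t,x,y)=
\big[A_{m_{x'}}g_t^y(x'-y)-A_{m_{x'}}g_t^y(x-y)\big]+A_{m_{x'}-m_x}g_t^y(x-y).
\]
For each $v$ on the segment from $x$ to $x'$, the function $m_{x'}$ satisfies
\eqref{adm} for the triple $(t,v,y)$, by \eqref{comp} and Lemma \ref{geom}(1). Lemma
\ref{key} with $G=r_t(y)\partial_ig_t^y$ therefore bounds the bracket by
$C|x-x'|r_t(y)^{-1}h_t(x,y)$. Next, the function
\[
K(x)^{-1}\big(r_t(y)/|x-x'|\big)^\beta\big(J(x',\cdot)-J(x,\cdot)\big)
\]
satisfies \eqref{adm}. This follows from \eqref{diffJ} and \eqref{comp}, because
$r_t(y)\ls D$ and $r_t(y)^\beta\log(e/R)\ls1$. So the last term is
$\ls K(x)(|x-x'|/r_t(y))^\beta h_t(x,y)$.
\end{proof}

\section{Estimates for $q(t,x,y)$}\label{s:q}

\begin{proposition}
The equation $q=q_0+q_0\circledast q$ has a continuous solution with
\begin{gather}
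|q(t,x,y)|\ls\rho_t(x,y),\qquad
\int|q(t,z,y)|\,dz+\int|q(t,x,z)|\,dz\ls t^{b-1},\label{qb}\\
|q(t,x',y)-q(t,x,y)|\ls K(x)\,|x-x'|^\theta\,t^{-\theta/\A_1}
\big(\rho_t(x,y)+\rho_t(x',y)\big).\label{qh}
\end{gather}
\end{proposition}

\begin{proof}
Let $q_{n+1}=q_0\circledast q_n$. We show by induction that
\[
|q_n(t,x,y)|\le C_nt^{nb}\rho_t(x,y),\qquad
\int|q_n(t,x,y)|\,dx\le C_nt^{(n+1)b-1}.
\]
For $n=0$ this follows from \eqref{q0b} and Lemma \ref{geom}. For the inductive
step, Lemma \ref{geom}(3) gives
\[
\int|q_0(t-s,x,z)q_n(s,z,y)|\,dz\ls
C_n\rho_t(x,y)\big(s^{nb}(t-s)^{b-1}+s^{(n+1)b-1}\big).
\]
Each term in the last bracket is at most $t^{1-b}(t-s)^{b-1}s^{(n+1)b-1}$.
Integrating in $s$ gives the first bound with $C_{n+1}=C\,C_nB(b,(n+1)b)$, where $B$
is the Beta function. Tonelli's theorem gives the second bound with a constant of
the same form. The displayed estimate also shows that $q_{n+1}$ is continuous:
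substitute $s=tu$ and use dominated convergence, first in $z$ and then in $u$.

Since $C_{n+1}/C_n\to0$, the series $q=\sum_nq_n$ converges locally uniformly and
solves the equation. It satisfies $|q|\ls h_t+t^b\rho_t$, which gives \eqref{qb}.

For \eqref{qh}, put $k_\sigma(v,z)=r_\sigma(z)^{-\theta}h_\sigma(v,z)
\le\sigma^{-\theta/\A_1}\rho_\sigma(v,z)$. Splitting at $|z-v|=R_\sigma$ and using
\eqref{comp}, we get, for some $\e>0$,
\begin{equation}\label{kint}
\int k_\sigma(v,z)\,dz\ls\sigma^{-1}r_\sigma(v)^{\beta-\theta}\log(e/\sigma)
+\sigma^{-\theta/\A_1}R_\sigma^{-2}\ls\sigma^{\e-1}.
\end{equation}
By Lemma \ref{geom}(3) and \eqref{qb},
\[
(k\circledast|q|)(t,v,y)\ls\rho_t(v,y)
\int_0^t\big(\sigma^{\e-1}+\sigma^{-\theta/\A_1}(t-\sigma)^{b-1}\big)\,d\sigma
\ls t^{-\theta/\A_1}\rho_t(v,y).
\]
Now insert \eqref{q0h} into $q=q_0+q_0\circledast q$.
\end{proof}

\section{Estimates for $p(t,x,y)$}\label{s:p}

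\subsection{Upper bounds and H\"older regularity}
Define $p$ by \eqref{levi}. Lemma \ref{geom}(3) and \eqref{qb} give
\begin{equation}\label{pq}
\int\sigma\rho_\sigma(x,z)\,|q(t-\sigma,z,y)|\,dz
\ls\rho_t(x,y)\big(1+\sigma(t-\sigma)^{b-1}\big),\qquad0<\sigma<t.
\end{equation}

\begin{proposition}\label{upper}
The kernel $p$ is continuous, $|p(t,x,y)|\ls t\rho_t(x,y)$, and \eqref{holder}
holds. Moreover,
\begin{equation}\label{rem}
\int|(p-p_0)(t,z,y)|\,dz+\int|(p-p_0)(t,x,z)|\,dz\ls t^b .
\end{equation}
\end{proposition}

\begin{proof}
Since $p_0\ls t\rho_t$, the upper bound follows by integrating \eqref{pq}.
Continuity follows as for $q_n$. The bound \eqref{rem} follows from \eqref{qb} and
Tonelli's theorem. Next, for $\vartheta\in[0,1]$,
\[
|p_0(\sigma,x,z)-p_0(\sigma,x',z)|\ls|x-x'|^\vartheta
\sum_{v\in\{x,x'\}}\sigma^{1-\vartheta/\A(v)}\rho_\sigma(v,z).
\]
If $|x-x'|\le r_\sigma(x)$, this comes from \eqref{p0} with $n=1$. Otherwise
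$|x-x'|=D_\sigma(x,x')\gtrsim r_\sigma(v)$ for both $v$, and it comes from
\eqref{p0} with $n=0$. To obtain \eqref{holder}, integrate \eqref{pq} against
$\sigma^{-\vartheta/\A(v)}$, noting that $\vartheta/\A(v)\le1-\gamma/2$.
\end{proof}

\subsection{Gradient estimates}

\begin{lemma}\label{smooth}
For bounded measurable $f$ and $n=0,1,2$,
\[
|\nabla^nP^0_tf(x)-\I_{\{n=0\}}f(x)|\ls r_t(x)^{-n}
\Big(\int t\rho_t(x,z)|f(z)-f(x)|\,dz+r_t(x)^\theta|f(x)|\Big).
\]
The right side is $\ls r_t(x)^{\theta-n}$ if $|f(x)|\le1$ and
$|f(z)-f(x)|\le|z-x|^\theta$ for all $z$.
\end{lemma}

\begin{proof}
Since $\int\nabla^ng_t^x=\I_{\{n=0\}}$, the expression to be estimated equals
\[
\int\nabla^ng_t^z(x-z)\,(f(z)-f(x))\,dz+f(x)\int\nabla^n(g_t^z-g_t^x)(x-z)\,dz .
\]
Apply \eqref{p0} and Lemma \ref{geom}(2).
\end{proof}

\begin{proposition}\label{gradient}
The assertions on the gradient in Theorem $\ref{main}$\,{\rm(ii)} hold, both for the
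fixed $\theta>0$ and for $\theta=0$.
\end{proposition}

\begin{proof}
Write $p(t,\cdot,y)=p_0(t,\cdot,y)+\int_0^tF_\sigma\,d\sigma$, where
$F_\sigma=P^0_\sigma\varphi$ and $\varphi=q(t-\sigma,\cdot,y)$. By \eqref{p0} and
\eqref{pq},
\[
|\nabla F_\sigma(x)|\ls r_\sigma(x)^{-1}\rho_t(x,y)\big(1+\sigma(t-\sigma)^{b-1}\big).
\]
So $\nabla p_0$ and the integral over $\sigma\in(t/2,t)$ contribute
$O(t^{1-1/\A(x)}\rho_t(x,y))$. If $\A(x)>1$, the same is true of the integral over
$(0,t/2)$, with a constant depending on $\A(x)$. This is the case $\theta=0$.

For $\theta>0$ and $\sigma\le t/2$, we use Lemma \ref{smooth}. We have
$|\varphi(x)|\ls\rho_t(x,y)$. By \eqref{qh} and Lemma \ref{geom}(1),(2), the region
$|z-x|\le r_t(x)$ contributes $\ls K(x)t^{-\theta/\A_1}r_\sigma(x)^\theta\rho_t(x,y)$
to the integral in that lemma. Outside this region $\rho_\sigma(x,z)=\rho_t(x,z)$,
so by Lemma \ref{geom} the rest of the integral is
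\[
\ls\sigma\int\rho_t(x,z)\big(\rho_t(z,y)+\rho_t(x,y)\big)\,dz
\ls\frac\sigma t\,\rho_t(x,y)\le t^{-\theta/\A_1}r_\sigma(x)^\theta\rho_t(x,y).
\]
Thus $|\nabla F_\sigma(x)|\ls K(x)\,t^{-\theta/\A_1}\sigma^{-(1-\theta)/\A(x)}
\rho_t(x,y)$. This is integrable in $\sigma$ when $\A(x)>1-\theta$, and its integral
has the size claimed in \eqref{grad}.

After lowering $\A_1$, these majorants are locally uniform in $x$ on
$\{\A>1-\theta\}$. Hence $p(t,\cdot,y)$ is $C^1$ there and may be differentiated
under the integral sign. Returning to the original $\A_1$, we obtain \eqref{grad}
wherever $K(x)<\infty$.
\end{proof}

\section{Existence and Uniqueness of the Solution to \eqref{pde}}\label{s:ex}

\subsection{Existence}

\begin{proposition}\label{exist}
For $f\in C_{b,u}$, the integral $\LL P_tf(x)$ converges absolutely and is
continuous in $t$, and \eqref{cauchy} holds.
\end{proposition}

\begin{proof}
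Lower $\A_1$, so that $K$ is bounded. Let $\|f\|_\infty\le1$ and
$\varphi_s(x)=\int q(s,x,y)f(y)\,dy$. This function is jointly continuous. By
\eqref{qb} and \eqref{qh}, $\|\varphi_s\|_\infty\ls s^{b-1}$, and $\varphi_s$ is
$\theta$-H\"older uniformly for $s$ bounded away from $0$. By \eqref{levi},
\begin{equation}\label{rep}
P_tf=P^0_tf+v(t),\quad v(t)=\int_0^tP^0_{t-s}\varphi_s\,ds,\quad
\varphi_t=Q^0_tf+\int_0^tQ^0_{t-s}\varphi_s\,ds .
\end{equation}
We have $\|v(t)\|_\infty\ls t^b$. Lemma \ref{smooth} gives $P^0_tf\to f$ uniformly,
because $\int_{|z-x|>\eta}t\rho_t(x,z)\,dz\le C_\eta t$ for each $\eta>0$. This
proves the initial condition.

For bounded $\psi$, \eqref{q0b} justifies the identity
$\partial_\sigma P^0_\sigma\psi=\LL P^0_\sigma\psi-Q^0_\sigma\psi$, and gives
\[
I_\sigma\psi(x):=\int|\delta_{P^0_\sigma\psi}(x;z)|J(x,z)\,dz
\ls\sigma^{-1}R_\sigma^{-\beta}\|\psi\|_\infty .
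\]
Suppose that in addition $\psi$ has $\theta$-H\"older norm at most $1$, and put
$r=r_\sigma(x)$. For $|z|\le r$, Lemma \ref{smooth} with $n=2$ gives
$|\delta_{P^0_\sigma\psi}(x;z)|\ls|z|^2r^{\theta-2}$. For $|z|>r$ we have
$r_\sigma(x\pm z)\ls|z|$ by Lemma \ref{geom}(1), so Lemma \ref{smooth} with $n=0$
gives $|\delta_{P^0_\sigma\psi}(x;z)|\ls|z|^\theta$. Hence
$I_\sigma\psi(x)\ls r^\theta/\sigma\le\sigma^{\theta/2-1}$. Using the first bound
for $s\le t/2$ and the second for $s>t/2$, we get
\begin{equation}\label{dom}
I_{t-s}\varphi_s(x)\le C_{t_0}\big(s^{b-1}+(t-s)^{\theta/2-1}\big),\qquad
0<t_0\le t\le1 .
\end{equation}
So $\LL v(t)=\int_0^t\LL P^0_{t-s}\varphi_s\,ds$, with absolute convergence.

Let $v_\eta(t)=\int_0^{t-\eta}P^0_{t-s}\varphi_s\,ds$. For $t>\eta$, this function
is $C^1$ in $t$, $\LL v_\eta(t)$ is continuous in $t$, and
\[
\partial_tv_\eta(t)=P^0_\eta\varphi_{t-\eta}+\LL v_\eta(t)
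-\int_0^{t-\eta}Q^0_{t-s}\varphi_s\,ds .
\]
Fix $x$ and let $\eta\downarrow0$. By Lemma \ref{smooth}, \eqref{dom} and
\eqref{q0b}, each term on the right converges locally uniformly in $t\in(0,1]$, and
$v_\eta\to v$. Thus $\LL v$ is continuous in $t$, and
$\partial_tv=\LL v+Q^0_tf$ by \eqref{rep}. It remains to add
$\partial_tP^0_tf=\LL P^0_tf-Q^0_tf$.
\end{proof}

\subsection{Maximum principle and uniqueness}\label{s:max}

\begin{lemma}\label{maxp}
Let $u$ be bounded and continuous on $[0,T]\times\R^d$. Suppose that $\partial_tu$
and $\LL u$ exist for $t>0$ and that $\partial_tu-\LL u\le M$. Then
$u(t,x)\le\sup u(0,\cdot)+Mt$.
\end{lemma}

\begin{proof}
The function $V(x)=(1+|x|^2)^{\A_1/4}$ has bounded second derivatives and satisfies
$|V(x+z)-V(x)|\le|z|^{\A_1/2}$, so $\LL V$ is bounded. For $\e>0$, the function
$U=u-Mt-\e V-\e(1+\|\LL V\|_\infty)t$ attains its maximum and satisfies
$\partial_tU<\LL U$. At a maximum with $t>0$ we would have
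$\partial_tU\ge0\ge\LL U$. So the maximum is attained at $t=0$. Let $\e\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$, apart from the lower bounds]
By Proposition \ref{exist} and Lemma \ref{maxp}, for $f\in C_{b,u}$ the function
$P_tf$ is the unique bounded continuous solution of \eqref{cauchy}, and it is
non-negative if $f$ is. This gives $p\ge0$, (iv) and (vi). In particular $p$ does
not depend on $\beta$ or $\theta$, so Propositions \ref{upper} and \ref{gradient}
give (ii) and the upper bound.

By \eqref{holder}, $P_sf$ and $p(s,\cdot,y)$ belong to $C_{b,u}$. Uniqueness gives
$P_{t+s}f=P_tP_sf$, and (iii) follows by continuity. Thus
$p(t,\cdot,y)=P_{t-s}[p(s,\cdot,y)]$, and Proposition \ref{exist} yields
\eqref{pde}.

Now suppose that $f$ and $\LL f$ are in $C_{b,u}$, and let $\psi\in C_b^2$. The
function $u=P_tf-f-t\psi$ vanishes at $t=0$ and satisfies
$\partial_tu-\LL u=\LL f-\psi+t\LL\psi$. Lemma \ref{maxp}, applied to $\pm u$, gives
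\[
\|t^{-1}(P_tf-f)-\psi\|_\infty\le\|\LL f-\psi\|_\infty+t\|\LL\psi\|_\infty .
\]
Let $t\downarrow0$, and then let $\psi\to\LL f$ uniformly. This proves the limit in
\eqref{gen}. The identity $\partial_tP_tf=P_t\LL f$ follows from (iii) for $t<1$,
and by continuity for $t=1$. Finally, if $f\in C_b^2$ then $\LL f\in C_{b,u}$. This
follows from \eqref{diffJ}, with $\A_1$ lowered, and from the bound
$|\delta_f(x;z)-\delta_f(x';z)|\le C_f(|z|^2\wedge|x-x'|\wedge1)$.
\end{proof}

In \cite{CCW}, a competing kernel $\widehat p$ is assumed to satisfy a local
H\"older estimate like \eqref{holder}, instead of the boundedness required in (vi).
Summing that estimate along the segment from $y$ to $x$ gives
$|\widehat p(t,x,y)|\le|\widehat p(t,y,y)|+C_\eta$ for $t\ge\eta$. So for
$f\in C_c$, the corresponding solution is bounded on $[\eta,1]\times\R^d$. It is
bounded for small $t$ by the initial condition. Hence (vi) applies to $\widehat p$.

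\subsection{Lower bound estimates}

\begin{proposition}
The lower bounds in \eqref{bounds} and \eqref{low} hold.
\end{proposition}

\begin{proof}
Let $\mu(s)=\inf_y\int p(s,v,y)\,dv$. Since $\int p_0(s,v,y)\,dv=1$, \eqref{rem}
gives $\mu(s)\ge1/2$ for small $s$. By (iii), $\mu(s)\ge\mu(s/n)^n$. Hence
$\mu\ge2c_0$ on $(0,1]$ for some $c_0>0$. For $s\le t$ and $M\ge1$, the upper bound
shows that $p(s,\cdot,y)$ has mass $O(M^{-\A_1})$ outside the ball
$B=B(y,Mr_t(y))$. Fix $M$ so large that
\[
\int_Bp(s,v,y)\,dv\ge c_0\qquad\text{for }0<s\le t .
\]

Let $0<u\le r_t(x)$, $\tau=u^{\A(x)}$, $D=D_t(x,y)$ and
$\Lambda=\inf_{|z-x|\le u}D^{-d-\A(z)}$. For $z\in B(x,u)$ and $v\in B$ we have
$|v-z|\ls D$, so $J(z,v-z)\ge c_2\Lambda$ with $c_2>0$. Choose
$\phi\in C_c^2(B(x,u))$ with $0\le\phi\le\phi(x)=1$ and $|\nabla^2\phi|\ls u^{-2}$.
On $B(x,u)$ we have $|\LL\phi(z)|\ls u^{-\A(z)}\asymp1/\tau$. Also
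$\Lambda\tau\int\phi\ls(u/D)^{d+\A(x)}\le1$. For $\e>0$, consider
\[
U(s,z)=p(s,z,y)-\e\Lambda\,(s-t+\tau)\,\phi(z),\qquad t-\tau<s\le t .
\]
Suppose that $U$ takes a negative value. Since $p\ge0$, $U$ then attains a negative
minimum at some $(s,z)$ with $z\in B(x,u)$. At that point $\partial_sU\le0$, and
\[
\LL U(s,z)\ge c_2\Lambda\int_B\big(U(s,v)-U(s,z)\big)\,dv
\ge c_2\Lambda\int_BU(s,v)\,dv\ge c_2\Lambda\,(c_0-C\e).
\]
On the other hand, \eqref{pde} gives
\[
(\LL-\partial_s)U=\e\Lambda\big(\phi-(s-t+\tau)\LL\phi\big)\le C\e\Lambda
\]
at the same point. For a small enough constant $\e$ this is a contradiction. Thus
$U(t,x)\ge0$, which is the lower bound in \eqref{bounds}.

Now take $u=r_t(x)\wedge[\log(e+|x-y|)]^{-1/\beta_0}$. Then $u^{\beta_0}|\log D|\ls1$:
for $D\le1$ this holds because $u\le D$, and for $D>1$ it holds because $D=|x-y|$.
So $\Lambda\asymp D^{-d-\A(x)}$ by \eqref{H2}, and \eqref{low} follows.
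\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{The two counterexamples}

\begin{proof}[Proof of Proposition $\ref{counter}$]
Take a non-zero $\phi\in C_c^\infty(\{1<|x|<2\})$ with $\phi\ge0$, and let
$f_N=N\phi(\cdot/N)$ for $N\ge1$. Then $c_\phi=\int f_N(y)|y|^{-d-1}\,dy>0$ does not
depend on $N$. It therefore suffices to show, as $N\to\infty$, that $P_tf_N(0)\to0$
in case (1) and that $(P_tf_N)'(0)\to-\infty$ in case (2).

The function $\Psi(a,v)=\frac12\int\delta_\phi(v;z)|z|^{-d-a}\,dz$ is bounded and
Lipschitz on $[1,11/10]\times\R^d$, and $\Psi(1,0)=c_\phi$. By scaling,
\[
F_N(x):=\LL f_N(x)=e_N(x)\,\Psi(\A(x),x/N),\qquad e_N(x)=N^{1-\A(x)}\le1 .
\]
By \eqref{gen}, $P_tf_N=\int_0^tP_sF_N\,ds$ near $0$.

(1) Here $F_N\to0$ boundedly on $\R^d\setminus\{0\}$. So $P_tf_N(0)\to0$ by
dominated convergence.

(2) Take $\beta=1/2$ and $\theta=1/4$, and note that $r_\sigma(0)=\sigma$. Let
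$\varphi_s$ be as in \eqref{rep} with $f=F_N$, and put
$\Theta_s=\int_0^s\varphi_\sigma\,d\sigma$, which is bounded uniformly in $s$ and
$N$. Integrating \eqref{rep} in time gives
\[
\int_0^tP_sF_N\,ds=\int_0^tP^0_\sigma(F_N+\Theta_{t-\sigma})\,d\sigma,\qquad
\Theta_s=\int_0^sQ^0_\sigma(F_N+\Theta_{s-\sigma})\,d\sigma .
\]
By \eqref{q0h} and \eqref{kint}, with $\A_1$ lowered, $\Theta_s$ is
$\theta$-H\"older uniformly in $s$ and $N$. For fixed $N$ the function $F_N$ is also
H\"older, so Lemma \ref{smooth} allows us to differentiate the first identity under
the integral sign.

We have $|F_N(z)-c_\phi e_N(z)|\ls|z|\wedge1$ uniformly in $N$. Apply Lemma
\ref{smooth} at $x=0$ to $F_N-c_\phi e_N+\Theta_{t-\sigma}$, and apply the second
bound in \eqref{p0} to $e_N$. Both errors are $O(\sigma^{\theta-1})$ uniformly in
$N$. Hence
\[
(P_tf_N)'(0)=c_\phi\int_0^t(g^0_\sigma*e_N)'(0)\,d\sigma+O(1)
=c_\phi\int_0^t\!\int g^0_\sigma(-z)\,e_N'(z)\,dz\,d\sigma+O(1).
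\]
The measures $-e_N'(z)\,dz$ are non-negative and converge weakly to the unit mass at
$0$. Moreover,
$g^0_\sigma(0)\ge(2\pi)^{-1}\int e^{-\pi\sigma|\xi|}\,d\xi=\pi^{-2}\sigma^{-1}$. By
Fatou's lemma, $(P_tf_N)'(0)\to-\infty$.
\end{proof}

\end{document}
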